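# A short proof of the Iooss–Plotnikov theorem on three-dimensional gravity waves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Iooss and Plotnikov proved that doubly periodic "diamond" gravity waves bifurcate on deep water for almost every angle, on a set of amplitudes of asymptotically full measure. We give a short proof of their full theorem. Dirichlet's principle reduces the linearized equation to a diagonal matrix plus a small bounded matrix. A weighted Neumann series inverts this operator, and varying the angle at fixed amplitude controls the small divisors. The proof uses no pseudodifferential calculus, no descent to constant coefficients and no equidistribution theory.

## 1. Introduction

### 1.1 The problem

Let $\tau=\tan\theta>0$, where $2\theta$ is the angle between the two basic wave vectors. Put
$$\kappa=\sqrt{1+\tau^2},\qquad \mu_c=1/\kappa,\qquad t=\tau^{-2}.$$
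A point $x\in\mathbb T^2=(\mathbb R/2\pi\mathbb Z)^2$ stands for the physical horizontal position $(x_1,x_2/\tau)$. Accordingly, $\nabla=(\partial_1,\tau\partial_2)$ and $\operatorname{div}=\nabla\cdot$.

The fluid occupies $x_3<\eta(x)$. Let $\varphi$ be the harmonic function with trace $\psi$ on the surface and with gradient vanishing at infinite depth. The Dirichlet–Neumann operator is
$$G(\eta)\psi=(\partial_3\varphi-\nabla\eta\cdot\nabla\varphi)|_{x_3=\eta}.$$
Waves travelling in the $x_1$ direction are the solutions $U=(\psi,\eta)$ of $F(U,\mu)=0$, where
$$
\begin{aligned}
F_1&=G(\eta)\psi-\partial_1\eta,\\
F_2&=\partial_1\psi+\mu\eta+\tfrac12|\nabla\psi|^2-\tfrac12(1+|\nabla\eta|^2)B^2,
\qquad B=\frac{G(\eta)\psi+\nabla\eta\cdot\nabla\psi}{1+|\nabla\eta|^2}.
\end{aligned}\tag{1}
$$
In [IP], $G(\eta)\psi$ is replaced by $\partial_1\eta$ inside $B$. This changes neither the exact nor the formal solutions.

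Consider the three maps
$$x\mapsto(-x_1,x_2),\qquad x\mapsto(x_1,-x_2),\qquad x\mapsto x+(\pi,\pi).$$
We call a function *even* if it is invariant under all three. We call it *odd* if it changes sign under the first and is invariant under the other two. A map of $\mathbb R^2$ is *equivariant* if it commutes with all three. Odd functions have the orthonormal basis
$$e_k=c_k\sin k_1x_1\cos k_2x_2,\qquad k\in\mathbb K=\{k\in\mathbb Z^2:k_1\ge1,\ k_2\ge0,\ k_1+k_2\text{ even}\}.$$
Let $\mathbb H^l$ be the space of pairs $(\psi,\eta)\in H^l\times H^l$ with $\psi$ odd and $\eta$ even. Solutions in this space are *diamond waves*.

Call $\tau$ *simple* if $\mu_c\sqrt{k_1^2+\tau^2k_2^2}\ne k_1^2$ for all $k\in\mathbb K\setminus\{(1,1)\}$. Each such $k$ excludes at most one $\tau$. The following classical computation is reproved in Section 4.

**Lemma 1.** *For simple $\tau$ there is a unique formal solution*
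$$\hat U=\sum_{p\ge1}\varepsilon^pU_p,\qquad \hat\mu=\mu_c+\mu_1\varepsilon^2+\cdots$$
*with $U_1=(\sin x_1\cos x_2,\,-\kappa\cos x_1\cos x_2)$ and $U_p\perp U_1$ for $p\ge2$. Each finite truncation extends smoothly to nearby $\tau$, as a solution to the same order. Moreover,*
$$\mu_1=\frac1{4\mu_c^3}-\frac1{2\mu_c^2}-\frac3{4\mu_c}+2+\frac{\mu_c}2-\frac9{4(2-\mu_c)}.$$
*This function has a single zero $\tau_c\approx2.48$ and has the sign of $\tau-\tau_c$.*

Put $U^{(N)}_\varepsilon=\sum_{p\le N}\varepsilon^pU_p$. Let $\mu^{(N)}_\varepsilon$ be any polynomial that agrees with $\hat\mu$ through order $N+1$. The expansion of order $2N$ used in [IP, §6] qualifies. A convention of this kind is needed because changing $\mu$ at order $\varepsilon^{N+1}$ changes the amplitude at order $\varepsilon^N$.

**Theorem 2.** *For almost every $\tau>0$, with $\tau\ne\tau_c$, and every $N\ge3$, there are $\varepsilon_0>0$, a compact set $\mathcal E\subset[0,\varepsilon_0]$ containing $0$, and a map $W:\mathcal E\to\bigcap_l\mathbb H^l$ with the following properties.*

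1. *$F(U^{(N)}_\varepsilon+\varepsilon^NW_\varepsilon,\ \mu^{(N)}_\varepsilon)=0$ for all $\varepsilon\in\mathcal E$.*
2. *$W$ is Lipschitz into every $\mathbb H^l$, and $W_0=0$.*
3. *$|[0,\varepsilon]\setminus\mathcal E|=O(\varepsilon^{5/4})$. In particular, $2\varepsilon^{-2}\int_{\mathcal E\cap(0,\varepsilon)}s\,ds\to1$ as $\varepsilon\to0$.*
4. *The values $\mu^{(N)}_\varepsilon$, $\varepsilon\in\mathcal E\setminus\{0\}$, lie below $\mu_c$ if $\tau<\tau_c$ and above $\mu_c$ if $\tau>\tau_c$. They form a measurable set of density one at $\mu_c$ on that side.*

Since $\tau\mapsto\mu_c$ is a diffeomorphism onto $(0,1)$, this contains the main theorem of [IP] (Theorem 1.3 of the arXiv version). Here $\mathcal E$ is also independent of $l$.

### 1.2 Previous work

With surface tension there are no small divisors, and doubly periodic waves were constructed by Reeder and Shinbrot [RS] and by Craig and Nicholls [CN]. For pure gravity, Plotnikov [P] treated special parameter values that avoid small divisors.

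To my knowledge, the only previous method for the theorem above is that of Iooss and Plotnikov [IP], which they extended to asymmetric waves in [IP2]. After a change of variables along the streamlines, it has four parts:

- an expansion of $G(\eta)$ with a remainder of order $-1$;
- a pseudodifferential "descent" to constant coefficients;
- a small-divisor estimate, based on a second-order twist coefficient and a quantitative form of Weyl's equidistribution theorem;
- the Nash–Moser theorem of [IPT].

Alazard and Métivier [AM] simplified the Diophantine analysis and proved that the waves are smooth, taking their existence from [IP]. Feola, Montalto and Terracina [FMT] constructed quasi-periodic waves in finite depth by pseudodifferential reduction and KAM diagonalization. The recent account in [BBM] still refers to [IP, IP2] for steady pure gravity waves.

### 1.3 What is new

We keep the streamline coordinates of [IP] and a Newton iteration, and prove both below. The first three parts of the list are replaced by elementary arguments.

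1. **A crude description of $G(\eta)$ suffices.** We only need to know it up to a small error of size $k_1$ on the mode $e_k$. Dirichlet's principle gives this directly (Lemma 3).
2. **That error need not be removed.** The nearly resonant modes with $k_1=n$ lie near $|k|=\omega n^2$, for a constant $\omega$. Consecutive groups are about $2\omega n$ apart, so a small error of size $n$ leaves gaps between them. One weighted Neumann series then turns $L^2$ bounds for finite blocks into tame bounds for the inverse (Lemma 5).
3. **The angle supplies the transversality.** At fixed amplitude, the eigenvalues of suitably scaled blocks are monotone in $\tau$ (Lemma 6). Fubini's theorem then gives the statement at almost every fixed $\tau$.

Separation of resonant sites and eigenvalue variation are ideas of Craig and Wayne [CW], Bourgain [Bo], and Berti and Bolle [BB]. Corsi and Montalto [CM] combined them with a top-order reduction for the Kirchhoff equation. The introduction of [IP] regards the term of size $k_1$ as an obstruction to such methods. Point 2 shows that its smallness removes the obstruction.

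No result of [IP] is used. Their proof does give one thing that ours does not: an explicit Diophantine description of the admissible angles. Their theorem asserts only that these angles have full measure.

## 2. Standard tools

We write $\|u\|_s^2=\sum\max(1,|k|)^{2s}|\hat u_k|^2$ and $\langle m\rangle=1+|m|$. The index $s$ is a nonnegative integer. Constants $C_s$ may depend on $s$, while $C$ and $c$ do not.

**The shape derivative.** On the surface, $\partial_3\varphi=B$ and $\nabla\varphi=\nabla\psi-B\nabla\eta$. The variation of $\varphi$ is harmonic with trace $\dot\psi-B\dot\eta$. Differentiating the definition of $G$ and using Laplace's equation gives the classical formula [L]
$$d\big(G(\eta)\psi\big)=G(\eta)(\dot\psi-B\dot\eta)-\operatorname{div}\big((\nabla\psi-B\nabla\eta)\dot\eta\big).\tag2$$

**Tame maps.** We use the elementary calculus of [H, Part II, §2], but no inverse function theorem from that paper.

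A continuous map $\Psi$ between graded Fréchet spaces is *tame* if, near each point, $\|\Psi(u)\|_s\le C_s(1+\|u\|_{s+r})$ for some $r$ and all $s$. It is *smooth tame* if it is smooth and it and all its derivatives are tame. This class is closed under composition. It contains nonlinear differential operators, the map $(f,X)\mapsto f\circ X$, and inversion of diffeomorphisms.

If a tame map is multilinear in $h_1,\dots,h_j$, scaling these arguments gives, locally in $u$,
$$\|\Psi(u)[h_1,\dots,h_j]\|_s\le C_s\Big(\sum_i\|h_i\|_{s+r}\prod_{i'\ne i}\|h_{i'}\|_r+\|u\|_{s+r}\prod_i\|h_i\|_r\Big).\tag3$$

For a family $u(p)$ indexed by a set $\mathcal O\subset\mathbb R^2$, put
$$[u]_s=\sup_p\|u(p)\|_s+\sup_{p\ne p'}\frac{\|u(p)-u(p')\|_s}{|p-p'|}.$$
For a smooth tame map, the tame estimate and (3) remain true with $[\,\cdot\,]$ in place of $\|\cdot\|$, after increasing $r$. This requires that $u(p)$ stay in a small convex neighbourhood and that $[u]_r$ be bounded. It follows from the mean value theorem and (3) applied to $d\Psi$.

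**Matrices.** For a matrix $T=(T_{kk'})_{k,k'\in\mathbb K}$, put
$$|T|_s=\sum_{m\in\mathbb Z^2}\langle m\rangle^s\sup_{k-k'=m}\|T_{kk'}\|.$$
The entries may be numbers or operators between Hilbert spaces. Let $\mathcal M$ denote the matrices for which all these norms are finite. Young's inequality gives $\|Tu\|_0\le|T|_0\|u\|_0$ and
$$
\begin{gathered}
\|Tu\|_s\le C_s(|T|_0\|u\|_s+|T|_s\|u\|_0),\qquad |ST|_s\le C_s(|S|_0|T|_s+|S|_s|T|_0),\\
|T^n|_s\le n^{s+1}|T|_0^{n-1}|T|_s .
\end{gathered}
$$
Hence products are smooth tame. By the Neumann series and the resolvent identity, so is $T\mapsto(1+T)^{-1}$ on $|T|_0<1/2$.

Every vector $(\pm k_1\pm k_1',\pm k_2\pm k_2')$ has length at least $|k-k'|$. Therefore
$$\Big|\int_{\mathbb T^2} f\,e_ke_{k'}\Big|\le C_s\|f\|_{C^s}\langle k-k'\rangle^{-s}.\tag4$$
The same bound holds if sines and cosines are interchanged in any of the factors.

## 3. The Dirichlet–Neumann operator

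Fix $\tau_0>0$ and let $t_0=\tau_0^{-2}$. Put
$$\lambda_k=\lambda_k(t)=\sqrt{tk_1^2+k_2^2},\qquad Je_k=k_1^{-1/2}e_k.$$
Thus $\tau^{-1}G(0)=\operatorname{diag}(\lambda_k)$. For small even $\eta$ and equivariant $X$ close to the identity, define
$$\mathbf r(y)=\big(X_1(y),\,X_2(y)/\tau,\,\eta(X(y))\big),\qquad \rho=|\partial_1\mathbf r|^{-1/2},\qquad \mathcal Bu=(\rho\,Ju)\circ X^{-1}.$$
The operator $\mathcal B$ and its $L^2$ adjoint $\mathcal B^*$ are bijections of the smooth odd functions. They and their inverses are smooth tame, jointly in $(\tau,X,\eta)$ and the function acted on.

**Lemma 3.** *Near $(\tau,X,\eta)=(\tau_0,\mathrm{id},0)$,*
$$\tau^{-1}\mathcal B^*G(\eta)\mathcal B=\operatorname{diag}(\lambda_k/k_1)+T_0,$$
*where $T_0\in\mathcal M$ is symmetric, is a smooth tame function of $(\tau,X,\eta)$, and vanishes when $(X,\eta)=(\mathrm{id},0)$.*

*Proof.* **Flattening.** Let
$$\mathbf m=\frac{\partial_1\mathbf r\times\partial_2\mathbf r}{|\partial_1\mathbf r|},\qquad \mathbf m_0=(0,0,1/\tau).$$
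Fix $\chi\in C_c^\infty(-1,1)$ with $\chi(0)=1$, and set
$$\Phi(y,y_3)=\mathbf r(y)+y_3\mathbf m_0+y_3\chi(y_3)\big(\mathbf m(y)-\mathbf m_0\big).$$
The Jacobian matrix $\Phi'$ is uniformly close to $\operatorname{diag}(1,1/\tau,1/\tau)$. So $\Phi$ is a diffeomorphism of $\mathbb R^3$. It maps $y_3<0$ onto the physical fluid domain and respects the symmetries.

Let $\mathbb A=\det\Phi'\,(\Phi'^{\mathsf T}\Phi')^{-1}$. At $y_3=0$ the columns of $\Phi'$ are $\partial_1\mathbf r$, $\partial_2\mathbf r$ and the normal vector $\mathbf m$. The length of $\mathbf m$ was chosen so that
$$\mathbb A_{23}=0,\qquad \mathbb A_{22}=\mathbb A_{33}=|\partial_1\mathbf r|=\rho^{-2}\qquad\text{at }y_3=0.\tag5$$

Let $H$ be the space of $w\in H^1(\mathbb T^2\times(-\infty,0))$ that are odd in $y$, with norm
$$\|w\|_H^2=\int t_0(\partial_1w)^2+(\partial_2w)^2+(\partial_3w)^2.$$
It is the orthogonal sum of the spaces $H_k=\{h(y_3)e_k(y)\}$. With $\sigma_k=k_1/|k|\le1$, we have
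$$\|w\|_{L^2}+\|\partial_1w\|_{L^2}\le C\sigma_k\|w\|_H\qquad(w\in H_k).\tag6$$

By Dirichlet's principle, $\tau^{-1}\langle G(\eta)\mathcal Bu,\mathcal Bu\rangle$ is the minimum, over $w\in H$ with trace $Ju$, of
$$\sum_{i,j=1}^3\int\mathbb A_{ij}\,\partial_i(\rho w)\,\partial_j(\rho w)=\|w\|_H^2+q(w,w).$$
Here
$$q(w,w')=\sum_{i,j=0}^3\int b_{ij}\,\partial_iw\,\partial_jw',$$
where $\partial_0$ denotes the identity. The symmetric matrix $b$ is independent of $y_3$ for $y_3\le-1$. As an element of $C^\infty(\mathbb T^2\times[-1,0])$, it is a smooth tame function of $(\tau,X,\eta)$ and vanishes at $(\tau_0,\mathrm{id},0)$. By (5), the entries $b_{22},b_{23},b_{33}$ vanish at $y_3=0$.

**The minimum.** Write $q(w,w')=\langle Qw,w'\rangle_H$. Let $P$ be the orthogonal projection of $H$ onto the functions with zero trace; it preserves each $H_k$. Define the flat harmonic extension of $Ju$ by
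$$Ee_k=k_1^{-1/2}e^{\lambda_k(t_0)y_3}e_k.$$
Then $PE=0$ and $E^*E=\operatorname{diag}(\lambda_k(t_0)/k_1)$. Minimizing over $w\in Eu+PH$, for a trigonometric polynomial $u$, gives
$$\tau^{-1}\mathcal B^*G(\eta)\mathcal B=E^*E+E^*QE-(PQE)^*(1+PQP)^{-1}PQE.\tag7$$

**Estimates.** By (4) and (6), $|Q|_s\le C_s\|b\|_{C^{s+3}}$. For $f=Ee_k$ and $w\in H_{k'}$ there is a better bound:
$$|q(f,w)|\le C_s\|b\|_{C^{s+1}}\langle k-k'\rangle^{-s}(\sigma_k+\sigma_{k'})\|f\|_H\|w\|_H.\tag8$$
To see this, apply (4) at each depth. A term with $i\le1$ or $j\le1$ gains $\sigma_k$ or $\sigma_{k'}$ by (6). In the remaining terms,
$$\|b_{ij}(\cdot,y_3)\|_{C^s}\le C_s|y_3|\,\|b\|_{C^{s+1}},\qquad \|y_3\partial_if\|_{L^2}\le C|k|^{-1}\|f\|_H\le C\sigma_k\|f\|_H.$$

Now $\|Ee_k\|_H\le C\sigma_k^{-1/2}$ and $\sigma_{k'}\le\langle k-k'\rangle^2\sigma_k$. Hence (8) gives
$$|QE|_s+|E^*QE|_s\le C_s\|b\|_{C^{s+6}}.$$
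So $Q$, $QE$ and $E^*QE$ are tame linear functions of $b$ with values in $\mathcal M$. The last two terms of (7) therefore define a smooth tame $\mathcal M$-valued function of $(\tau,X,\eta)$. Subtracting its value at $(\tau,\mathrm{id},0)$ gives $T_0$. ∎

Taking $X=\mathrm{id}$ shows that $G(\eta)\psi$, and hence $F$, is smooth tame near $U=0$, including in its dependence on $\tau$.

## 4. The formal solution

*Proof of Lemma 1.* Write $G_0=G(0)$. By (2) and induction, the Taylor coefficients of $F$ at $U=0$ are built from products, derivatives and $G_0$.

The linear part $L_0$ at $\mu=\mu_c$ acts on the coefficients of $(\sin k_1x_1\cos k_2x_2,\ \cos k_1x_1\cos k_2x_2)$ by the symmetric matrix
$$\begin{pmatrix}\sqrt{k_1^2+\tau^2k_2^2}&k_1\\k_1&\mu_c\end{pmatrix}.$$
For $k_1=0$ only the entry $\mu_c$ is present. For simple $\tau$, the kernel of $L_0$ is spanned by $U_1=(\psi_1,\eta_1)$.

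Let $m_j$ be the coefficient of $\varepsilon^j$ in $\hat\mu$. The equation at order $p\ge2$ says that $L_0U_p+m_{p-1}(0,\eta_1)$ equals a known trigonometric polynomial of degree at most $p$ in each variable. Pairing with $U_1$ determines $m_{p-1}$, and then $U_p\perp U_1$ is determined. Only finitely many of the matrices enter at each order, which gives the smooth dependence on $\tau$.

To compute $\mu_1$, normalize the measure of $\mathbb T^2$ to one, in this section only. The quadratic part of $F$ is
$$\Big(-G_0(\eta G_0\psi)-\operatorname{div}(\eta\nabla\psi),\ \ \tfrac12|\nabla\psi|^2-\tfrac12(G_0\psi)^2\Big).$$
Its value at $U_1$ is
$$\mathcal Q=\Big(\tfrac12\kappa(\kappa-1)\sin2x_1,\ \ \tfrac14\big(\cos2x_1-\tau^2\cos2x_2+\kappa^2\cos2x_1\cos2x_2\big)\Big).$$
Thus $m_1=0$ and $U_2=-L_0^{-1}\mathcal Q$.

By (2), $F$ is the gradient of $\mathcal H=\int\frac12\psi G(\eta)\psi+\eta\partial_1\psi+\frac\mu2\eta^2$. Let $\mathcal H_4$ be its quartic part. Pairing the equation at order three with $U_1$ gives
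$$\mu_1\kappa^2/4=2\langle\mathcal Q,L_0^{-1}\mathcal Q\rangle-4\mathcal H_4(U_1).$$
The modes $(2,0)$, $(0,2)$ and $(2,2)$ contribute, in this order,
$$2\langle\mathcal Q,L_0^{-1}\mathcal Q\rangle=\frac\kappa{16}\Big(-\frac{2\kappa^3-8\kappa^2+6\kappa+1}{2\kappa-1}+(\kappa^2-1)^2-\frac{\kappa^4}2\Big).$$
The functional $\mathcal H_4$ is quadratic in $\eta$. Its $\eta$-gradient is the cubic part of $F_2$, namely $G_0\psi\,\big(G_0(\eta G_0\psi)-\eta G_0^2\psi\big)$. Since $\eta_1\psi_1=-\frac\kappa4\sin2x_1\,(1+\cos2x_2)$,
$$4\mathcal H_4(U_1)=2\kappa^2\big\langle\eta_1\psi_1,(G_0-\kappa)(\eta_1\psi_1)\big\rangle=\kappa^4(4-\kappa)/32.$$
This gives the stated formula for $\mu_1$. With $z=\kappa-1>0$ it reads
$$4\kappa(2\kappa-1)\mu_1=2z^5+5z^4-4z^3-12z^2-6z-3.$$
Descartes' rule of signs gives the last assertion. ∎

## 5. The linearized equation

We treat $\mu$ as an unknown. Put
$$V=(1,0)+\nabla\psi-B\nabla\eta,\qquad g=\mu+V\cdot\nabla B,\qquad \phi=\dot\psi-B\dot\eta.$$
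Differentiating (1) and using (2) gives the exact identities
$$dF_1=G(\eta)\phi-\operatorname{div}(V\dot\eta),\qquad dF_2=V\cdot\nabla\phi+g\dot\eta+\dot\mu\,\eta-B\,dF_1.$$
Hence $dF(\dot U,\dot\mu)=(f_1,f_2)$ is equivalent to
$$\dot\eta=g^{-1}(f_2+Bf_1-\dot\mu\,\eta-V\cdot\nabla\phi),\qquad \dot\psi=\phi+B\dot\eta,\tag9$$
$$L\phi+\dot\mu\operatorname{div}(g^{-1}\eta V)=f_1+\operatorname{div}\big(g^{-1}(f_2+Bf_1)V\big).\tag{10}$$
Here
$$L\phi=G(\eta)\phi+\operatorname{div}\big(g^{-1}(V\cdot\nabla\phi)V\big)$$
is a symmetric operator on odd functions. The coordinates in the next lemma are essentially those of [IP, §3].

**Lemma 4.** *Near $(\tau,\mu,U)=(\tau_0,\mu_c(\tau_0),0)$, one can choose an equivariant $X$ and a number $\omega>0$ so that*
$$A:=\tau^{-1}\mathcal B^*L\mathcal B=\operatorname{diag}(D_k)+T,\qquad D_k=\lambda_k/k_1-\omega k_1,\tag{11}$$
*with $T\in\mathcal M$ symmetric. The objects $X,\omega,T$ are smooth tame functions of $(\tau,\mu,U)$. At $U=0$ they equal $\mathrm{id}$, $1/(\tau\mu)$ and $0$.*

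*Proof.* **Straightening the streamlines.** The function $\vartheta=\tau V_2/V_1$ changes sign under both reflections and is invariant under the shift by $(\pi,\pi)$. Solve
$$\partial_1Z=\vartheta(z_1,Z),\qquad Z(\pi/2,z_2)=z_2,$$
and put $X^0(z)=(z_1,Z(z))$. By uniqueness, $Z$ is even in $z_1$ and odd in $z_2$. The function $Z(z_1+\pi,z_2+\pi)-\pi$ solves the same equation and agrees with $Z$ at $z_1=-\pi/2$, so it equals $Z$. Thus $X^0$ is equivariant. In the coordinates $z$, we have $V\cdot\nabla=V_1\partial_{z_1}$.

We check that $\vartheta\mapsto Z$ is smooth tame. For $z\in[-\pi,\pi]^2$ and $0\le\sigma\le1$, put $\Xi_\sigma(z)=X^0(\pi/2+\sigma(z_1-\pi/2),z_2)$. Then
$$\partial_\sigma\Xi_\sigma=(z_1-\pi/2)\,(1,\vartheta\circ\Xi_\sigma).$$
Both $\vartheta$ and $\Xi_\sigma$ are bounded in $C^1$, so the chain rule and interpolation give $\|\vartheta\circ\Xi_\sigma\|_{C^s}\le C_s(\|\vartheta\|_{C^s}+\|\Xi_\sigma\|_{C^s})$. By Gronwall's lemma, $\|\Xi_1\|_{C^s}\le C_s(1+\|\vartheta\|_{C^s})$. The derivative with respect to $\vartheta$ is
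$$\dot Z=\partial_2Z\int_{\pi/2}^{z_1}\frac{\dot\vartheta\circ X^0}{\partial_2Z}\,dz_1'.$$
This is a smooth tame function of $(Z,\dot\vartheta)$, so all derivatives are tame by induction.

**Reparametrizing the streamlines.** Let $\mathbf r^0$ be the parametrization of the surface associated with $X^0$. Define the positive even function
$$\ell(z)=\Big(\frac{\tau g\,|\partial_1\mathbf r^0|}{V_1^2\,\partial_2Z}\Big)^{1/2},$$
with $g$ and $V_1$ evaluated at $X^0(z)$. Let $\bar\ell(z_2)$ be its mean in $z_1$, and let $\omega$ be the mean of $\bar\ell^{-2}$. Set
$$Y_1(z)=\int_0^{z_1}\frac{\ell(z_1',z_2)}{\bar\ell(z_2)}\,dz_1',\qquad Y_2(z_2)=\frac1\omega\int_0^{z_2}\bar\ell^{-2},\qquad X=X^0\circ Y^{-1}.$$
Since $\ell$ is even, $\bar\ell$ is $\pi$-periodic and $Y_1(\pi,z_2)=\pi$. So $Y$ and $X$ are equivariant.

In the coordinates $y=Y(z)$,
$$V\cdot\nabla=V_1\,\partial_1Y_1\,\partial_{y_1},\qquad dx=\frac{\partial_2Z}{\partial_1Y_1\,Y_2'}\,dy,\qquad \rho^2=\frac{\partial_1Y_1}{|\partial_1\mathbf r^0|},\qquad \frac{(\partial_1Y_1)^2}{\ell^2\,Y_2'}=\omega.$$
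With $\beta=\partial_{y_1}\log\rho$, it follows that
$$
\begin{aligned}
\tau^{-1}\int g^{-1}(V\cdot\nabla\mathcal Bu)^2\,dx&=\omega\int\rho^{-2}\big(\partial_1(\rho Ju)\big)^2\,dy\\
&=\omega\int(\partial_1Ju)^2+(\beta^2-\partial_1\beta)(Ju)^2\,dy.
\end{aligned}
$$
Together with Lemma 3, this gives (11) with $T=T_0-\omega J(\beta^2-\partial_1\beta)J$. By (4), $T$ is smooth tame with values in $\mathcal M$. At $U=0$ we have $Z=z_2$ and $\ell^2=\tau\mu$, which gives the stated values. ∎

## 6. Inversion across the gaps

Let $e_*=e_{(1,1)}$, let $\Pi$ be the orthogonal projection onto $e_*^\perp$, and put $A_\perp=\Pi A\Pi$.

For integers $3\le i\le j$, let $P_{ij}$ be the projection onto the span of the $e_k$ with $i\le|k|^2\le j$. Its range is orthogonal to $e_*$, and its rank is at most $2j$. Let $\mathfrak s_{ij}(A)$ be the smallest modulus of an eigenvalue of $P_{ij}AP_{ij}$ on that range, or $+\infty$ if the range is trivial. We call $A$ *$\gamma$-nonresonant* if
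$$\mathfrak s_{ij}(A)\ge\gamma j^{-4}\qquad\text{for all }3\le i\le j.$$

**Lemma 5.** *Let $A$ be a symmetric operator of the form (11), with $t$ and $\omega$ in a fixed compact subset of $(0,\infty)$. There is $c>0$ with the following property. If $0<\gamma\le1$, $A$ is $\gamma$-nonresonant and $|T|_{16}\le c\gamma$, then $A_\perp$ is invertible on the smooth odd functions orthogonal to $e_*$. For all $s$,*
$$\|A_\perp^{-1}f\|_s\le C_s\gamma^{-1}\big(\|f\|_{s+8}+\gamma^{-1}|T|_{s+16}\|f\|_8\big).$$

*Proof.* Divide $\mathbb K\setminus\{(1,1)\}$ into the shells
$$\Gamma_n=\{k:\ \omega n(n-1)<|k|\le\omega n(n+1)\},\qquad n\ge1.$$
On $\Gamma_n$, $|k|$ is comparable to $n^2$. Define
$$\Sigma=\bigcup_{n\ge1}\big[\omega(n^2-\tfrac n2),\,\omega(n^2+\tfrac n2)\big],\qquad d_k=\operatorname{dist}(|k|,\Sigma),\qquad w_k=(1+d_k)^{16}.$$
The weight $w$ has three properties.

**(a)** *We have $w_k\le\langle k-k'\rangle^{16}w_{k'}$, and $w_k\le Cn^{16}$ on $\Gamma_n$.* Both follow from the definition.

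**(b)** *If $|D_k|\le\omega/2$, then $w_k\le C$.* Indeed, $|\lambda_k-\omega k_1^2|\le\omega k_1/2$, so $\lambda_k\in\Sigma$ and $\lambda_k\ge\omega k_1^2/2$. Hence
$$d_k\le\big|\lambda_k-|k|\big|\le|t-1|\,k_1^2/\lambda_k\le C.$$

**(c)** *If $k$ and $k'$ lie in different shells, then $|k|^8\le C\langle k-k'\rangle^{16}w_{k'}$.* Let $k\in\Gamma_n$. A point $\omega m(m+1)$, with $m\in\{n-1,n\}$ and $m\ge1$, lies between $|k|$ and $|k'|$. Its distance from $\Sigma$ is $\omega m/2$. Therefore $|k-k'|+d_{k'}\ge\omega n/4$, which gives the claim.

Write $A_\perp=A_0+T'$, where $A_0$ keeps the entries whose two indices lie in the same shell.

**The diagonal blocks.** Let $u$ be supported in $\Gamma_n$, and let $f=A_0u$. Each nonempty shell is the index set of some $P_{ij}$ with $j\le Cn^4$. So nonresonance gives $\|u\|_0\le C\gamma^{-1}n^{16}\|f\|_0$.

Where $|D_k|\le\omega/2$, the weight is bounded by (b). Elsewhere in $\Gamma_n$ we have $|u_k|\le C(|f_k|+|(Tu)_k|)$. Using (a), we obtain
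$$\|wu\|_0\le C\|u\|_0+C\|wf\|_0+C|T|_{16}\|wu\|_0.$$
For small $c$ the last term is absorbed, and $\|wu\|_0\le C\gamma^{-1}\|f\|_8$.

The ratio of the two radii of $\Gamma_n$ tends to one, so $\max_{\Gamma_n}|k|^s\le2\min_{\Gamma_n}|k|^s+C_s$. Summing squares over the shells gives, for all smooth $f\perp e_*$,
$$\|wA_0^{-1}f\|_s\le\gamma^{-1}\big(C\|f\|_{s+8}+C_s\|f\|_8\big).\tag{12}$$

**The coupling between shells.** Combine (c) with $|k|^s\le2|k'|^s+C_s|k-k'|^s$ and Young's inequality. This gives
$$\|T'u\|_{s+8}\le C|T|_{16}\|wu\|_s+C_s|T|_{s+16}\|wu\|_0.\tag{13}$$
Thus $T'$ regains the eight derivatives lost in (12).

Put $R=T'A_0^{-1}$ and $\Theta_s=C_s\gamma^{-1}|T|_{s+16}$. For $c$ small, independently of $s$,
$$\|Rf\|_8\le\tfrac14\|f\|_8,\qquad \|Rf\|_{s+8}\le\tfrac14\|f\|_{s+8}+\Theta_s\|f\|_8.$$
Hence $\|R^mf\|_{s+8}\le4^{-m}\|f\|_{s+8}+m4^{1-m}\Theta_s\|f\|_8$. So $A_0^{-1}\sum_{m\ge0}(-R)^m$ is a right inverse of $A_\perp$ with the stated bound. Finally, $A_\perp$ is symmetric and surjective, hence injective. ∎

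## 7. Dependence on the parameters

Fix a simple $\tau_0$, an integer $M\ge3$, and a short compact interval $I$ with $\tau_0$ in its interior. Let $\delta>0$ be small and put
$$\gamma=\delta^{1/3}.$$
The parameter is $p=(\tau,\alpha)\in I\times[\frac12,1]$, and the amplitude is $a=\delta\alpha$. Let $\mathbf u^0$ be the formal solution $(\hat U,\hat\mu)$, truncated at order $M$ and evaluated at $\varepsilon=a$. We seek
$$(U,\mu)=\mathbf u^0+\delta^2v,\qquad \mathcal F(v):=F(\mathbf u^0+\delta^2v)=0.$$
By Taylor's formula, $[\mathcal F(0)]_s\le C_s\delta^{M+1}$.

In this section, $v$ is a family on a closed set $\mathcal O\subset I\times[\frac12,1]$, with all $[v]_s$ finite and $[v]_r\le1$. The integer $r\ge3$ will be increased finitely many times. It depends only on $\tau_0$, and in particular not on $M$. Constants may depend on $M$ and $I$, but not on $\delta$, $v$ or $\mathcal O$.

For small $\delta$, Lemma 4 defines $A=A(v)$ at each $p\in\mathcal O$. Put
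$$\zeta=\tau^{-1}\mathcal B^*\operatorname{div}(g^{-1}\eta V).$$
Each of $T$, $\zeta$ and $\omega-1/(\tau\mu)$ vanishes at $U=0$. Write each as the integral of its $U$-derivative along the segment from $0$ to $U$, and apply the Lipschitz form of (3). Since $1/(\tau\mu_c)=\sqrt{1+t}$, we get
$$[T]_s+[\zeta]_s\le C_s\delta(1+[v]_{s+r}),\qquad [\omega-\sqrt{1+t}\,]_0\le C\delta.\tag{14}$$

**Lemma 6.** *For small $\delta$, all $3\le i\le j$ and all $\sigma>0$,*
$$\big|\{p\in\mathcal O:\ \mathfrak s_{ij}(A)<\sigma\}\big|\le Cj\sigma.$$

*Proof.* Fix $\alpha$ and use $t$ as the variable. Let $\Lambda$ be the diagonal matrix with entry $t^{1/4}$ when $k_2=0$ and entry $1$ otherwise.

Suppose first that $\omega=\sqrt{1+t}$. If $k_2\ge1$ and $k\ne(1,1)$, then $\lambda_k^2\ge1+t+3\min(1,t)$, so
$$\frac{d}{dt}D_k=\frac{k_1}2\Big(\frac1{\lambda_k}-\frac1{\sqrt{1+t}}\Big)\le-ck_1.$$
If $k_2=0$, then $k_1\ge2$ and
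$$\frac d{dt}\big(\sqrt t\,D_k\big)=\frac d{dt}\big(t-k_1\sqrt{t^2+t}\,\big)\le1-k_1\le-k_1/2.$$

By (14), using the true $\omega$ changes the corresponding difference quotients by $O(\delta k_1)$. Also, $\Lambda T\Lambda$ has Lipschitz constant $O(\delta)$ in operator norm. So the symmetric matrices $\tilde A(t)=P_{ij}\Lambda A\Lambda P_{ij}$ satisfy
$$\tilde A(t')-\tilde A(t)\le-c\,(t'-t)P_{ij}$$
whenever $t'>t$ and both parameters belong to $\mathcal O$.

By the min–max principle, each ordered eigenvalue decreases at rate at least $c$. It therefore lies in $(-C\sigma,C\sigma)$ only on a set of $t$ of diameter $O(\sigma)$. There are at most $2j$ eigenvalues. Since $\Lambda^{\pm1}$ are bounded and commute with $P_{ij}$, the inequality $\mathfrak s_{ij}(A)<\sigma$ forces one of them into that interval. Integrating in $\alpha$ finishes the proof. ∎

Say that a family of linear operators $\mathcal L$ has *size* $\Theta$ if
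$$[\mathcal Lf]_s\le C_s\Theta\big([f]_{s+r}+[v]_{s+r}[f]_r\big)$$
for all $s$ and all families $f$. Sizes multiply under composition, after increasing $r$. By (3), operators that are smooth tame in $(\tau,\mu,U)$ and their argument have size $1$.

**Lemma 7.** *If $\delta$ is small and $A(v)$ is $\gamma$-nonresonant on $\mathcal O$, then $d\mathcal F(v)$ has a right inverse $\mathcal R(v)$ of size $\delta^{-3}$.*

*Proof.* By (14), after increasing $r$, we have $|T|_{16}\le C\delta\le c\gamma$. So Lemma 5 applies at each $p$. We also have $|D_k(p)-D_k(p')|\le Ck_1|p-p'|$ and
$$A_\perp^{-1}(p)-A_\perp^{-1}(p')=A_\perp^{-1}(p)\big(A_\perp(p')-A_\perp(p)\big)A_\perp^{-1}(p').$$
With (14), these show that $A_\perp^{-1}$ has size $\gamma^{-2}$.

Substituting $\phi=\mathcal Bu$ turns (10) into
$$Au+\dot\mu\,\zeta=f^\sharp,\tag{15}$$
where $f\mapsto f^\sharp$ has size $1$. We use $\dot\mu$ to solve in the direction $e_*$. Put $\xi=e_*-A_\perp^{-1}\Pi Te_*$. Then
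$$\Pi A\xi=0,\qquad [\xi-e_*]_s\le C_s\delta^{1/3}(1+[v]_{s+r}).$$
The part of $\zeta$ that is linear in $U$ is $(\tau\mu)^{-1}J\partial_1\eta$. Hence
$$\zeta=a\kappa^2\tau^{-1}\sin y_1\cos y_2+O(\delta^2)\quad\text{in }L^2.$$
It follows that $|\langle\zeta,\xi\rangle|\ge c\delta$. Since $[\langle\zeta,\xi\rangle]_0\le C\delta$, we get $[1/\langle\zeta,\xi\rangle]_0\le C/\delta$. Define
$$\dot\mu=\frac{\langle f^\sharp,\xi\rangle}{\langle\zeta,\xi\rangle},\qquad u=A_\perp^{-1}\Pi(f^\sharp-\dot\mu\,\zeta).$$

The difference of the two sides of (15) is then a multiple of $e_*$. It is orthogonal to $\xi$, because $\langle Au,\xi\rangle=\langle u,\Pi A\xi\rangle=0$. Since $\langle e_*,\xi\rangle=1$, it vanishes.

The maps sending $f$ to $\dot\mu$, $\dot\mu\zeta$ and $u$ have sizes $\delta^{-1}$, $1$ and $\gamma^{-2}\le\delta^{-1}$. Formula (9) now gives a right inverse of $dF$ of size $\delta^{-1}$. Finally, $d\mathcal F=\delta^2dF$. ∎

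## 8. Newton's iteration

This is the usual Newton scheme with smoothing. Fix $r$ so large that Lemmas 6 and 7 hold, and so that Section 2 gives the following bounds when $[v]_{2r}\le1$:
$$
\begin{gathered}
{}[\mathcal F(v)]_s\le C_s(1+[v]_{s+r}),\qquad [d\mathcal F(v)h]_r\le C[h]_{2r},\\
{}[\mathcal F(v+h)-\mathcal F(v)-d\mathcal F(v)h]_r\le C[h]_{2r}^2\quad\text{if }[h]_{2r}\le1.
\end{gathered}\tag{16}
$$

**Proposition 8.** *Let $M\ge20r$. For every sufficiently small $\delta$, there are a closed set $\mathcal O^\delta\subset I\times[\frac12,1]$ and a family $v$ on $\mathcal O^\delta$ such that*
$$\mathcal F(v)=0,\qquad [v]_s\le C_s\delta^{M/4}\ \text{ for all }s,\qquad \big|(I\times[\tfrac12,1])\setminus\mathcal O^\delta\big|\le C\delta^{1/3}.$$

*Proof.* Let $K_n=\delta^{-(3/2)^n}$. Let $S_n$ truncate Fourier series to $|k|\le K_n$ and leave the $\mu$-component unchanged. Start from $v_0=0$ on $\mathcal O_{-1}=I\times[\frac12,1]$. Given $v_n$ on $\mathcal O_{n-1}$, define the closed set
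$$\mathcal O_n=\{p\in\mathcal O_{n-1}:\ A(v_n)\text{ is }(1+2^{-n})\gamma\text{-nonresonant}\}.$$
On $\mathcal O_n$, put
$$h_n=\mathcal R(v_n)\mathcal F(v_n),\qquad v_{n+1}=v_n-S_nh_n.$$

**Convergence.** We prove by induction that
$$[v_n]_{2r}\le1,\qquad[\mathcal F(v_n)]_r\le K_n^{-M}.\tag{17}$$
This holds for $n=0$ if $\delta$ is small. Assume that it holds up to $n$.

Fix $s$ and put $\nu_m=1+[v_m]_{s+2r}$. Since $\delta^{-3}\le K_m^r$, Lemma 7 and (16) give, for $m\le n$,
$$[h_m]_s\le C_sK_m^r\nu_m,\qquad \nu_{m+1}\le\nu_m+K_m^{2r}[h_m]_s\le C_sK_m^{3r}\nu_m.$$
We have $\prod_{m<n}K_m\le K_n^2$. Also $C_s^n\le C_s'K_n$, uniformly in $n$ and in $\delta\le1/2$. Hence $\nu_n\le C_sK_n^{7r}$ and $[h_n]_s\le C_sK_n^{8r}$ for every $s$.

On the other hand, Lemma 7 and (17) give $[h_n]_0\le CK_n^{r-M}$. By interpolation,
$$[h_n]_s\le[h_n]_0^{1/2}[h_n]_{2s}^{1/2}\le C_sK_n^{(9r-M)/2}\le C_sK_n^{-M/4}.\tag{18}$$
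Summing gives $[v_{n+1}]_s\le C_s\delta^{M/4}$, and in particular $[v_{n+1}]_{2r}\le1$. By (16),
$$
\begin{aligned}
{}[\mathcal F(v_{n+1})]_r&\le C[(1-S_n)h_n]_{2r}+C[S_nh_n]_{2r}^2\\
&\le CK_n^{-2M}[h_n]_{2r+2M}+CK_n^{4r}[h_n]_0^2\\
&\le CK_n^{6r-2M}\le K_{n+1}^{-M}.
\end{aligned}
$$
This proves (17). On $\mathcal O^\delta=\bigcap_n\mathcal O_n$, the sequence $v_n$ converges in every norm to a solution with the stated bounds.

**Measure.** Let $n\ge1$, $p\in\mathcal O_{n-1}$ and $j<2^n$. By Lemma 4 and (18),
$$\big\|P_{ij}\big(A(v_n)-A(v_{n-1})\big)P_{ij}\big\|\le CjK_{n-1}^{-2}\le2^{-n}\gamma j^{-4}.$$
The last inequality holds for small $\delta$ because $2^{6n}K_{n-1}^{-2}\le C\delta$. So the conditions with $j<2^n$ are inherited from the previous step. Lemma 6, applied to the remaining conditions, gives for all $n\ge0$
$$|\mathcal O_{n-1}\setminus\mathcal O_n|\le\sum_{j\ge2^n}\sum_{i\le j}Cj\cdot\gamma j^{-4}\le C\gamma2^{-n}.$$
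Summing over $n$ finishes the proof. ∎

## 9. Proof of Theorem 2

**Fixing the angle.** Fix $N$ and a simple $\tau_0$. Apply Proposition 8 with $M=20rN$ to every sufficiently small dyadic number $\delta=2^{-m}$. Let $b_\delta(\tau)$ be the measure of the set of $\alpha\in[\frac12,1]$ with $(\tau,\alpha)\notin\mathcal O^\delta$. By Fubini's theorem,
$$\int_I\sum_\delta\delta^{-1/4}b_\delta(\tau)\,d\tau\le C\sum_\delta\delta^{1/12}<\infty.$$
Hence $b_\delta(\tau)\le C(\tau)\delta^{1/4}$ for almost every $\tau\in I$.

Countably many such intervals cover the simple values of $\tau$, and there are countably many $N$. So we may discard a single null set, which includes the non-simple values and $\tau_c$. Fix a remaining $\tau$, and put
$$\mathcal G=\{0\}\cup\bigcup_\delta\big\{\delta\alpha:\ (\tau,\alpha)\in\mathcal O^\delta,\ \alpha\ge\tfrac12+\delta\big\}.$$
This set is compact, and $|[0,a]\setminus\mathcal G|=O(a^{5/4})$. For every $a\in\mathcal G$ we have a solution $(U(a),\mu(a))$, equal to $(0,\mu_c)$ at $a=0$.

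Since $M/4\ge N+2$, the function $a^{-N-2}\delta^2v$ is $O(\delta^2)$ and uniformly Lipschitz in $a$ on the piece of $\mathcal G$ indexed by $\delta$, in every norm. That piece is at distance at least $\delta^2$ from $0$ and from all the smaller pieces. So this function, extended by $0$ at $a=0$, is Lipschitz on all of $\mathcal G$. Therefore
$$U(a)=U^{(N)}_a+a^{N+1}\tilde U(a),\qquad\mu(a)=\mu^{(N)}_a+a^{N+2}\tilde\mu(a),\tag{19}$$
where $\tilde\mu$ is Lipschitz on $\mathcal G$ and $\tilde U$ is Lipschitz into every $\mathbb H^l$.

**Prescribing $\mu$.** Extend $\tilde\mu$ to a Lipschitz function on an interval. We have
$$\mu^{(N)}_{a+a^{N+1}y}-\mu^{(N)}_a=a^{N+2}\mathcal P(a,y),$$
where $\mathcal P$ is a polynomial with $\mathcal P(0,y)=2\mu_1y$. Since $\mu_1\ne0$, the ordinary implicit function theorem gives a Lipschitz solution $y(a)$ of $\mathcal P(a,y)=\tilde\mu(a)$ for small $a$.

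The map $\varepsilon(a)=a+a^{N+1}y(a)$ is bi-Lipschitz from an interval $[0,a_0]$ onto an interval $[0,\varepsilon_0]$, and
$$\mu(a)=\mu^{(N)}_{\varepsilon(a)}\qquad(a\in\mathcal G\cap[0,a_0]).$$
Define
$$\mathcal E=\varepsilon(\mathcal G\cap[0,a_0]),\qquad W_{\varepsilon(a)}=\varepsilon(a)^{-N}\big(U(a)-U^{(N)}_{\varepsilon(a)}\big),\qquad W_0=0.$$
Assertions 1 and 3 follow at once.

By (19), $U(a)-U^{(N)}_{\varepsilon(a)}$ is $a^{N+1}$ times a Lipschitz function. The ratio $a/\varepsilon(a)=(1+a^Ny(a))^{-1}$ is also Lipschitz. So $W_\varepsilon$ is $\varepsilon$ times a Lipschitz function, which proves assertion 2.

Finally, decrease $\varepsilon_0$ so that $\mu^{(N)}_\varepsilon=\mu_c+\mu_1\varepsilon^2+O(\varepsilon^3)$ is strictly monotone on $[0,\varepsilon_0]$. The interval between $\mu_c$ and $\mu^{(N)}_\varepsilon$ has length comparable to $\varepsilon^2$. The derivative of $\mu^{(N)}$ on $[0,\varepsilon]$ is $O(\varepsilon)$. So the part of that interval missed by the compact set $\mu^{(N)}(\mathcal E)$ has measure $O(\varepsilon^{9/4})$. The side of $\mu_c$ is given by the sign of $\mu_1$ in Lemma 1. This proves assertion 4. ∎

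## References

[AM] T. Alazard, G. Métivier, *Paralinearization of the Dirichlet to Neumann operator, and regularity of three-dimensional water waves*, Comm. Partial Differential Equations 34 (2009); arXiv:0901.2888.

[BBM] T. Barbieri, M. Berti, M. Mazzucchelli, *Equivariant critical point theory and bifurcation of 3d gravity-capillary Stokes waves*, arXiv:2603.27847.

[BB] M. Berti, P. Bolle, *Sobolev periodic solutions of nonlinear wave equations in higher spatial dimensions*, Arch. Ration. Mech. Anal. 195 (2010).

[Bo] J. Bourgain, *Construction of periodic solutions of nonlinear wave equations in higher dimension*, Geom. Funct. Anal. 5 (1995).

[CM] L. Corsi, R. Montalto, *Quasi-periodic solutions for the forced Kirchhoff equation on $\mathbb T^d$*, arXiv:1802.04139.

[CN] W. Craig, D. Nicholls, *Travelling two and three dimensional capillary gravity water waves*, SIAM J. Math. Anal. 32 (2000).

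[CW] W. Craig, C. E. Wayne, *Newton's method and periodic solutions of nonlinear wave equations*, Comm. Pure Appl. Math. 46 (1993).

[FMT] R. Feola, R. Montalto, S. Terracina, *Time quasi-periodic three-dimensional traveling gravity water waves*, arXiv:2509.10318.

[H] R. S. Hamilton, *The inverse function theorem of Nash and Moser*, Bull. Amer. Math. Soc. (N.S.) 7 (1982), 65–222.

[IP] G. Iooss, P. Plotnikov, *Small divisor problem in the theory of three-dimensional water gravity waves*, Mem. Amer. Math. Soc. 200 (2009), no. 940; arXiv:math/0601551.

[IP2] G. Iooss, P. Plotnikov, *Asymmetrical three-dimensional travelling gravity waves*, Arch. Ration. Mech. Anal. 200 (2011).

[IPT] G. Iooss, P. Plotnikov, J. Toland, *Standing waves on an infinitely deep perfect fluid under gravity*, Arch. Ration. Mech. Anal. 177 (2005).

[L] D. Lannes, *Well-posedness of the water-waves equations*, J. Amer. Math. Soc. 18 (2005).

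[P] P. Plotnikov, *Solvability of the problem of spatial gravitational waves on the surface of an ideal fluid*, Dokl. Akad. Nauk SSSR 251 (1980).

[RS] J. Reeder, M. Shinbrot, *Three-dimensional, nonlinear wave interaction in water of constant depth*, Nonlinear Anal. 5 (1981).
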